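\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{problem}{Problem}[section]
\newtheorem{definition}[problem]{Definition}
\newtheorem{lemma}[problem]{Lemma}
\newtheorem{theorem}[problem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{{\rm Tr}}

\title[Distinctness of $L$-functions]{Distinctness of $L$-functions of $p$-power order exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d>1$ be a power of a prime $p$. Every primitive Dirichlet
character of $\F_p[t]$ modulo $t^{d+1}$ is proved to be determined by
its $L$-function among all finite order characters of $\F_p(t)$, up to
automorphisms of the field. Over an arbitrary finite field, all
coincidences between the $L$-functions of primitive characters to this
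modulus with a given tame part are found, under an explicit condition
on the tame part.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^b$, and $K=\F_q(x)$. A character of $K$ will
mean a finite order character of the idele class group of $K$. Its
values are viewed in $\overline{\Q}_p$.

\begin{definition}
The $L$-function of a character $\chi$ of $K$ is
$$L(\chi,s)=\prod_P(1-\chi(P)s^{\deg P})^{-1},$$
where $P$ runs over the places at which $\chi$ is unramified.
\end{definition}

If $\chi$ is ramified, with conductor $\mathfrak f$, then $L(\chi,s)$ is
a polynomial of degree $\deg\mathfrak f-2$ by Weil's theorem. It is
unchanged when $\chi$ is composed with an automorphism of the field $K$.

\begin{definition}
A character $\chi$ is said to be determined by its $L$-function if every
character of $K$ with the same $L$-function is obtained from $\chi$ by
an automorphism of $K$.
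\end{definition}

Over $\Q$, the values of a character can be read off from its Dirichlet
series. Over $K$, the $L$-function retains only the sum of the values in
each degree, and exponentially many characters have $L$-functions of a
given degree. The following is the large conductor counterpart of the
distinctness problems for Gauss sums and Kloosterman sums.

\begin{problem}\label{prob}
Fix $q$. Which characters of large conductor are determined by their
$L$-functions? In particular, when do two primitive Dirichlet characters
to the same modulus have the same $L$-function?
\end{problem}

From now on $n\geq2$, $d=p^{n-1}$, and $t=1/x$. The symbols $0$ and
$\infty$ denote the places $x=0$ and $x=\infty$, and $\omega$ is the
Teichm\"uller character of $\F_q^\times$.

\begin{definition}
Let $\X$ be the set of characters of $K$ with conductor
$(d+1)[\infty]$ or $(d+1)[\infty]+[0]$.
\end{definition}

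By class field theory, the members of $\X$ are the primitive Dirichlet
characters of $\F_q[t]$ modulo $t^{d+1}$, multiplied by characters of
the form $P\mapsto c^{\deg P}$. Such a Dirichlet character restricts to
$\omega^k$ on $\F_q^\times$ for a unique $1\leq k\leq q-1$. We call $k$
the type. The even characters are those of type $q-1$. There are
$(q-1)q^{d-1}$ primitive Dirichlet characters of each type.

Our first theorem answers Problem \ref{prob} for the whole of $\X$ over
a prime field.

\begin{theorem}\label{main1}
If $q=p$, then every $\chi\in\X$ is determined by its $L$-function.
\end{theorem}

No assumption is made on $p$, or on the order or the conductor of the
competing character. For other fields we prove the following.

\begin{theorem}\label{main2}
If $q$ is not a power of $4$, then every $\chi\in\X$ of type $1$ is
determined by its $L$-function.
\end{theorem}

The conclusion fails for $q=4$ and $n=2$, by an example at the end of
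the paper.

Write $k=\sum_{r=0}^{b-1}k_rp^r$ with $0\leq k_r\leq p-1$, and put
$|k|=\sum_rk_r$.

\begin{definition}
A type $k$ is called separating if $y=0$ is the only solution in $\F_q$
of
$$\sum_{r=0}^{b-1}y^{p^r}=\sum_{r=0}^{b-1}k_ry^{p^r}=0.$$
\end{definition}

By the normal basis theorem, this means that $\sum k_rX^r$ is prime to
$1+X+\cdots+X^{b-1}$ in $\F_p[X]$. The type $1$ is always separating, and
every type is separating if $q=p$. If $b$ is a prime and $p$ is a
primitive root modulo $b$, then $k$ is separating unless all its digits
are equal.

\begin{theorem}\label{main3}
Let $q$ be arbitrary, and let $\chi,\chi'$ be primitive Dirichlet
characters of $\F_q[t]$ modulo $t^{d+1}$ of the same separating type
$k$. Then $L(\chi,s)=L(\chi',s)$ if and only if there is a
$\lambda\in\F_q^\times$ with $\lambda^k=1$ such that
$$\chi'(g(t))=\chi(g(\lambda t))\text{ for all }g\in\F_q[t].$$
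So the primitive Dirichlet characters of type $k$ have exactly
$$\frac{(q-1)q^{d-1}}{\gcd(k,q-1)}$$
distinct $L$-functions.
\end{theorem}

For $q=p$, characters of different types have different $L$-functions by
(\ref{first}) below. The last theorem then lists every coincidence among
the primitive characters modulo $t^{d+1}$. We know of no earlier result
of this kind for moduli of unbounded degree over a fixed field. Problem
\ref{prob} remains open for other moduli, and for non-separating types
such as the even type when $q>p$.

Fisher \cite{Fi}, Wan \cite{Wa} and Lin \cite{Lin} studied the
distinctness of Kloosterman sums, and Adrian-Diamond-Kramer-Tam
\cite{ADKT} that of Gauss sums. Katz \cite{Ka} and Sawin \cite{Sa} proved
equidistribution theorems for $L$-functions of characters modulo a fixed
power of $t$ as $q\to\infty$. Cornelissen \cite{Co}, Booher-Voloch
\cite{BV}, and Castle, Dan-Cohen and Hasson \cite{CDH} recovered curves
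from whole families of abelian $L$-functions. A number field is
determined by one suitable abelian $L$-function \cite{CSLMS}.

The Newton polygons of the $L$-functions in our family do not
distinguish characters of the same type. They were found by Liu
\cite{Liu} for Gauss-Heilbronn sums, and by Kosters-Zhu \cite{KZ} for the
even type. Zhu \cite{Zh}, Blache-F\'erard \cite{BF} and Liu-Liu-Niu
\cite{LLN} determined Newton polygons by isolating one dominant minor of
the Dwork matrix in a Fredholm coefficient. We use the same reduction,
and then compute the derivative of the minor with respect to the
character. As a function of the size $j$ of the minor, the logarithmic
derivative in the direction $x^u$ is, modulo $p$, a combination of
$\binom j1,\dots,\binom j{u+1}$ whose last coefficient is non-zero
(Theorem \ref{derivative}). This triangularity separates the characters.

\section{Witt coordinates}

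In this section we write the characters in $\X$ in terms of exponential
sums. The description is standard, see \cite{Ka}.

Fix a primitive $p^n$-th root of unity $\zeta$. Let $\hat y$ be the
Teichm\"uller lift of $y$. Put
$$\Sigma=\{(l,u)\mid 0\leq l\leq n-1,\ 1\leq u\leq p^l,\ p\nmid u\}.$$
If $y\in\F_{q^m}$ lies over the place $P$, write
$\chi_m(y)=\chi(P)^{m/\deg P}$.

\begin{lemma}\label{witt}
Let $\chi\in\X$ be of type $k$. There are a root of unity $c$, and
elements $a_{l,u}\in\F_q$, $(l,u)\in\Sigma$, with $a_{0,1}\neq0$, such
that
$$\chi_m(y)=c^m\,\omega({\rm N}_{\F_{q^m}/\F_q}y)^{-k}\,
\zeta^{\Tr_{\Z_{q^m}/\Z_p}f(\hat y)}$$
for all $y\in\F_{q^m}^\times$, where
$$f(x)=\sum_{(l,u)\in\Sigma}p^l\hat a_{l,u}x^u.$$
If $\chi$ is a Dirichlet character, then $c=\omega(-1)^k$. If $k=q-1$,
then $\chi_m(0)=c^m$.

A character of conductor $(d+2)[\infty]$ is given by the same formulas
with $k=q-1$, with $(n-1,d+1)$ added to $\Sigma$, and with no condition
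on $a_{0,1}$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is a Dirichlet character. The characteristic
polynomial of $1/y$ over $\F_q$ is
$(-1)^m{\rm N}(y)^{-1}{\rm N}(1-yt)$. So
$$\chi_m(y)=\omega(-1)^{km}\,\omega({\rm N}y)^{-k}\,\chi({\rm N}(1-yt)).$$
Let $E(z)=\exp(\sum_{i\geq0}z^{p^i}/p^i)\in\Z_p[[z]]$ be the Artin-Hasse
series. For a finite field $F$ of characteristic $p$, the map
$$(y_{u,0},y_{u,1},\dots)_{p\nmid u}\longmapsto
\prod_{p\nmid u}\prod_{i\geq0}E(y_{u,i}t^{up^i})^{-1/u}$$
is a Galois equivariant isomorphism from $\prod_{p\nmid u}W(F)$ onto
$1+tF[[t]]$. It sends $(\hat y^u)_u$ to $1-yt$. It sends
$\prod_up^{n_u}W(F)$ onto $1+t^{d+1}F[[t]]$, where $n_u$ is the number of
$i\geq0$ with $up^i\leq d$. Therefore
$$\chi({\rm N}(1-yt))=\zeta^{\Tr(\sum_uc_u\hat y^u)},\qquad
c_u\in p^{n-n_u}\Z_q/p^n\Z_q.$$
Expand $c_u=\sum_lp^l\hat a_{l,u}$. For $0\leq l\leq n-1$, the condition
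$l\geq n-n_u$ is equivalent to $u\leq p^l$. The character is non-trivial
on $1+t^d\F_q[[t]]$ if and only if $a_{0,1}\neq0$. An even Dirichlet
character has the value $1$ at the place $x=0$.

A character of conductor $(d+2)[\infty]$ is a twist of an even Dirichlet
character modulo $t^{d+2}$. As $p\nmid d+1$, raising the modulus to
$t^{d+2}$ changes only $n_{d+1}$, from $0$ to $1$.
\end{proof}

The substitution $x\mapsto\lambda x$, $\lambda\in\F_q^\times$, acts by
\begin{equation}\label{scale}
(c,\ k,\ a_{l,u})\longmapsto(c\,\omega(\lambda)^{-k},\ k,\ \lambda^ua_{l,u}).
\end{equation}
We call $\chi$ normalized if $a_{0,1}=1$. Every $\chi\in\X$ is normalized
by exactly one such substitution.

\section{The Dwork operator}

In this section we express $L(\chi,s)$ by a Fredholm determinant. We
follow Liu-Wan \cite{LW}, with the twist of \cite{LL} and the splitting
function of \cite{KZ}.

Let $\mathcal O=\Z_q[\zeta]$, and normalize the valuation $v$ by
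$v(\zeta-1)=1$. Then $v(p)=(p-1)d$. For $0\leq l\leq n-1$, define $\pi_l$
in the maximal ideal of $\Z_p[\zeta]$ by $E(\pi_l)=\zeta^{p^l}$, and put
$\pi=\pi_0$. Since $\zeta^{p^l}-1\equiv(\zeta-1)^{p^l}$ modulo
$p(\zeta-1)$, we have $v(\pi)=1$ and
\begin{equation}\label{pil}
\pi_l\equiv\pi^{p^l}\pmod{\pi^{p^l+1}}.
\end{equation}

Let $\chi\in\X$. Extend the digits $k_r$ to all $r\geq0$ with period $b$,
and put
$$\alpha_r(x)=\prod_{(l,u)\in\Sigma}E(\pi_l\hat a_{l,u}^{p^r}x^u),\qquad
A_r(z)=\alpha_r(z/\pi)=\sum_{w}A_{r,w}z^w,$$
with $A_{r,w}=0$ for $w<0$. By (\ref{pil}), $A_r\in\mathcal O[[z]]$. The
only pair in $\Sigma$ with $u=p^l$ is $(0,1)$. So
\begin{equation}\label{red}
A_r(z)\equiv E(z)\pmod\pi\quad\text{if $\chi$ is normalized}.
\end{equation}

The matrices
$$N_r=\big(\pi^{(p-1)i+k_r}A_{r,pi-h+k_r}\big)_{i,h\geq0}$$
have rows tending to zero. So they define completely continuous
operators, to which Serre's theory \cite{Se} applies.

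\begin{definition}
The $C$-function of $\chi$ is
$$C(\chi,s)=\det(1-csN_{b-1}\cdots N_0)=\sum_{j\geq0}g_j(\chi)(-cs)^j.$$
\end{definition}

The coefficients $g_j(\chi)$ depend only on $k$ and the $a_{l,u}$.

\begin{theorem}\label{trace}
We have
$$\frac{C(\chi,s)}{C(\chi,qs)}=
\begin{cases}L(\chi,s),&k<q-1,\\(1-cqs)L(\chi,s),&k=q-1.\end{cases}$$
Hence $C(\chi,s)$ is determined by $L(\chi,s)$ if $k<q-1$, and by
$L(\chi,s)$ and $c$ if $k=q-1$.
\end{theorem}

\begin{proof}
We have $L(\chi,s)=\exp(\sum_mS_ms^m/m)$, where $S_m=S_m(\chi)$ is the sum
of $\chi_m(y)$ over the unramified points $y\in\F_{q^m}$. Put
$$F_m(x)=\prod_{r=0}^{bm-1}\alpha_r(x^{p^r})=\sum_wF_{m,w}x^w,\qquad
K_m=\sum_{r=0}^{bm-1}k_rp^r=k\frac{q^m-1}{q-1}.$$
For $y\in\F_{q^m}$, taking logarithms gives the power series identity
$$\prod_{r=0}^{bm-1}E(z\hat y^{p^r})=E(z)^{\Tr\hat y}.$$
So $\chi_m(y)=c^m\hat y^{-K_m}F_m(\hat y)$ for $y\neq0$, and
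$$\sum_{y\neq0}\chi_m(y)=c^m(q^m-1)\sum_{w\equiv K_m\ ({\rm mod}\ q^m-1)}F_{m,w}.$$

Let $M_r$ be the matrix whose $(i,h)$ entry is the coefficient of
$x^{pi-h+k_r}$ in $\alpha_r$. Then $N_r(i,h)=\pi^{h-i}M_r(i,h)$. By
induction on the number of factors, the $(i,h)$ entry of
$M_{bm-1}\cdots M_0$ is $F_{m,q^mi-h+K_m}$. Therefore
$$\tau_m:=\Tr\big((N_{b-1}\cdots N_0)^m\big)=\sum_{i\geq0}F_{m,(q^m-1)i+K_m}.$$
If $k<q-1$, then $0<K_m<q^m-1$, and $S_m=c^m(q^m-1)\tau_m$. If $k=q-1$,
the term $F_{m,0}=1$ and the point $y=0$ must be added, and
$S_m=c^m(q^m+(q^m-1)\tau_m)$. The theorem follows from
$C(\chi,s)=\exp(-\sum_mc^m\tau_ms^m/m)$.
\end{proof}

We shall also need the following case of the Hodge bound.

\begin{lemma}\label{hodge}
If $\chi$ has conductor $(d+2)[\infty]$, then
$$v(S_1(\chi))\geq\frac{b(p-1)d}{d+1}.$$
\end{lemma}

\begin{proof}
Define $\alpha_r$ and $M_r$ as above, with the additional pair
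$(n-1,d+1)$. The coefficient of $x^w$ in $\alpha_r$ has valuation at
least $wd/(d+1)$. The last proof gives $S_1=c(q+(q-1)\tau_1)$, where
$$\tau_1=\sum_{i_0,\dots,i_{b-1}\geq0}\ \prod_{r=0}^{b-1}M_r(i_{r+1},i_r),
\qquad i_b=i_0.$$
The lemma follows, as $\sum_r(pi_{r+1}-i_r+p-1)\geq b(p-1)$ and
$v(q)=b(p-1)d$.
\end{proof}

\section{The Hasse determinant}

In this section we compute the leading minors of the Dwork matrix, and
their derivatives, at the Artin-Hasse series. Let $j\geq1$ and
$0\leq\kappa\leq p-1$. Write $(Y)_u=Y(Y-1)\cdots(Y-u+1)$.

\begin{definition}
For a power series $A=\sum_{w\geq0}A_wz^w$, we put
$$H_{j,\kappa}(A)=\det(A_{pi-h+\kappa})_{0\leq i,h<j},$$
and
$$\partial_uH_{j,\kappa}(A)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
H_{j,\kappa}\big((1+\varepsilon z^u)A\big).$$
\end{definition}

\begin{lemma}\label{inv}
If $B$ is a power series with constant term $1$, then
$$H_{j,\kappa}(A(z)B(z^p))=H_{j,\kappa}(A(z)).$$
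In particular, $H_{j,\kappa}$ and $\partial_uH_{j,\kappa}$ take the same
values at $E(z)$ as at $\exp(z)$.
\end{lemma}

\begin{proof}
The $(i,h)$ entry of the matrix on the left is
$\sum_{m\geq0}B_mA_{p(i-m)-h+\kappa}$. The terms with $m>i$ vanish because
$\kappa<p$. So the two matrices differ by a unipotent lower triangular
factor. The last assertion holds because $E(z)/\exp(z)$ is a series in
$z^p$.
\end{proof}

\begin{lemma}\label{unit}
$H_{j,\kappa}(E)$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
Put $\beta_i=pi+\kappa$. The coefficient of $z^{\beta_i-h}$ in $\exp(z)$
is $(\beta_i)_h/\beta_i!$, also when $h>\beta_i$. As $(Y)_h$ is monic of
degree $h$, Vandermonde's formula gives
$$H_{j,\kappa}(E)=\frac{\prod_{i<i'}(\beta_{i'}-\beta_i)}{\prod_i\beta_i!}
=\prod_{i=0}^{j-1}\frac{p^i\,i!}{(pi+\kappa)!}.$$
Each factor is a unit, since $p^ii!$ is the product of the positive
multiples of $p$ up to $pi+\kappa$.
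\end{proof}

The next proof uses the residue calculation from Frobenius' formula for
the characters of the symmetric group on a cycle \cite[I.7]{Ma}.

\begin{theorem}\label{derivative}
Let $p\nmid u$, and write $(X+\kappa)_u=\sum_{m=0}^u\rho_mX^m$. Then, for
all $j\geq1$,
$$\frac{\partial_uH_{j,\kappa}(E)}{H_{j,\kappa}(E)}\equiv
\sum_{m=0}^u\rho_m(-u)^m\binom j{m+1}\pmod p.$$
\end{theorem}

\begin{proof}
By Lemma \ref{inv} we may replace $E$ by $\exp$. The coefficient of
$z^{\beta_i-h}$ in $z^u\exp(z)$ is
$$\frac{(\beta_i)_{u+h}}{\beta_i!}=\frac{(\beta_i)_u(\beta_i-u)_h}{\beta_i!}.$$
Differentiate the determinant one row at a time, and apply Vandermonde's
formula to each term. We get
$$\frac{\partial_uH_{j,\kappa}(E)}{H_{j,\kappa}(E)}=
\sum_{i=0}^{j-1}(\beta_i)_u\prod_{i'\neq i}
\frac{\beta_i-u-\beta_{i'}}{\beta_i-\beta_{i'}}.$$
Put
$$V(X)=\prod_{i=0}^{j-1}(X-pi),\qquad
\Phi(X)=(X+\kappa)_u\frac{V(X-u)}{V(X)}.$$
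The residue of $\Phi$ at $X=pi$ is $-u$ times the $i$-th term of the sum.
So the sum is $-1/u$ times the coefficient of $X^{-1}$ in the expansion
of $\Phi$ at infinity. As $V$ is monic with integer coefficients, this
expansion lies in $\Z((1/X))$. As $V\equiv X^j\pmod p$, we have
$$\Phi(X)\equiv(X+\kappa)_u\Big(1-\frac uX\Big)^j\pmod p.$$
The coefficient of $X^{-1}$ on the right is
$\sum_m\rho_m(-u)^{m+1}\binom j{m+1}$. Dividing by the unit $-u$ gives
the theorem.
\end{proof}

\section{Variation of the $C$-function}

In this section we compare the $C$-functions of two normalized characters
of the same type $k$. Put
$$w_j=b(p-1)\frac{j(j-1)}2+j|k|.$$

\begin{lemma}\label{minor}
Let $\chi\in\X$ be normalized. Then
$$g_j(\chi)=\pi^{w_j}\Big(\prod_{r=0}^{b-1}H_{j,k_r}(A_r)
+\sum_{\nu\geq1}\pi^{(p-1)\nu}G_{j,\nu}\Big),$$
where $G_{j,\nu}$ is a polynomial in the $A_{r,w}$ whose coefficients are
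integers depending only on $q,k,j,\nu$. In particular,
$v(g_j(\chi))=w_j$.
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula,
$$g_j(\chi)=\sum_{I_0,\dots,I_{b-1}}\ \prod_{r=0}^{b-1}
\det\big(N_r(i,h)\big)_{i\in I_{r+1},\,h\in I_r},$$
where the $I_r$ are sets of $j$ non-negative integers and $I_b=I_0$.
Remove the power of $\pi$ from each row. A term becomes a product of
minors of the matrices $(A_{r,pi-h+k_r})$, multiplied by $\pi$ to the
power
$$(p-1)\sum_r\sum_{i\in I_r}i+j|k|=w_j+(p-1)\nu,\qquad\nu\geq0.$$
Each $\nu$ occurs finitely often, and $\nu=0$ occurs only when every
$I_r$ is $\{0,\dots,j-1\}$. This proves the formula. The last assertion
follows from (\ref{red}) and Lemma \ref{unit}.
\end{proof}

The coefficient of $s$ in $L(\chi,s)$ is $S_1(\chi)$. By the proof of
Theorem \ref{trace}, it is congruent to $-cg_1(\chi)$ modulo $q$. Since
$v(q)>|k|$, and normalizing does not change the $L$-function, we get
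\begin{equation}\label{first}
v(S_1(\chi))=|k|\quad\text{for all $\chi\in\X$ of type $k$}.
\end{equation}

Now let $\chi,\chi'\in\X$ be normalized of type $k$, with parameters
$(c,a_{l,u})$ and $(c',a'_{l,u})$. Suppose that
$(a_{l,u})\neq(a'_{l,u})$, and put
$$e=\min\{p^l-u\mid a_{l,u}\neq a'_{l,u}\}.$$
Only pairs with $l\geq1$ occur here, so $e\geq1$ and $p\nmid e$. Let $U$
be the set of positive integers $u=p^l-e$ with $1\leq l\leq n-1$. For
such a $u$ put $\Delta_u=a'_{l,u}-a_{l,u}$. The $\Delta_u$ are not all
zero. Define
$$R(X)=\sum_{u\in U}\sum_{r=0}^{b-1}\Delta_u^{p^r}(X+k_r)_u
=\sum_{m\geq0}R_mX^m\in\F_q[X].$$

\begin{theorem}\label{variation}
For all $j\geq1$, we have
$$\frac{g_j(\chi')}{g_j(\chi)}\equiv
1+\pi^e\sum_{m\geq0}R_me^m\binom j{m+1}\pmod{\pi^{e+1}}.$$
\end{theorem}

\begin{proof}
Let $A'_r$ be the series attached to $\chi'$. The factor of $A_r$ indexed
by $(l,u)$ is $E(\pi_l\pi^{-u}\hat a_{l,u}^{p^r}z^u)$. If $p^l-u<e$, it
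equals the corresponding factor of $A'_r$. By (\ref{pil}), it is
congruent modulo $\pi^{e+1}$ to $1$ if $p^l-u>e$, and to
$1+\pi^e\hat a_{l,u}^{p^r}z^u$ if $p^l-u=e$. Together with (\ref{red}),
this gives
$$A'_r(z)\equiv A_r(z)+\pi^eE(z)\sum_{u\in U}\Delta_u^{p^r}z^u
\pmod{\pi^{e+1}}.$$

In Lemma \ref{minor}, each $G_{j,\nu}$ therefore changes by a multiple of
$\pi^e$. So the sum over $\nu\geq1$ is unchanged modulo $\pi^{e+1}$. The
determinant $H_{j,k_r}$ is a polynomial with integer coefficients. By
Taylor's formula, (\ref{red}) and Lemma \ref{unit},
$$\frac{H_{j,k_r}(A'_r)}{H_{j,k_r}(A_r)}\equiv
1+\pi^e\sum_{u\in U}\Delta_u^{p^r}
\frac{\partial_uH_{j,k_r}(E)}{H_{j,k_r}(E)}\pmod{\pi^{e+1}}.$$
Take the product over $r$, and apply Theorem \ref{derivative}, noting
that $-u\equiv e\pmod p$ for every $u\in U$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\chi,\chi'\in\X$ be normalized of the same separating type $k$, with
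$C(\chi,s)=C(\chi',s)$. Suppose that $c/c'$ has order prime to $p$, or
that $q$ is not a power of $4$. Then $\chi=\chi'$.
\end{theorem}

\begin{proof}
Put $\gamma=c/c'$. Then $g_j(\chi')/g_j(\chi)=\gamma^j$ for all $j$. If
$(a_{l,u})=(a'_{l,u})$, the case $j=1$ gives $\gamma=1$, and we are done.

Otherwise define $e$ and $R$ as above. Theorem \ref{variation} with $j=1$
shows that $\gamma\in\mathcal O$ and
\begin{equation}\label{gamma}
\gamma\equiv1+R_0\pi^e\pmod{\pi^{e+1}}.
\end{equation}
So $\gamma^j\equiv1+jR_0\pi^e$, and the same theorem gives
$$\sum_{m\geq1}R_me^m\binom j{m+1}=0\quad\text{in $\F_q$ for all }j\geq1.$$
Taking $j=2,3,\dots$ in turn, we find $R_1=R_2=\cdots=0$.

Let $u$ be the largest element of $U$ with $\Delta_u\neq0$. Distinct
elements of $U$ differ by at least $p\geq2$. So only $u$ contributes to
$R_u$ and $R_{u-1}$, and
$$R_u=\sum_r\Delta_u^{p^r},\qquad
R_{u-1}=u\sum_rk_r\Delta_u^{p^r}-\binom u2\sum_r\Delta_u^{p^r}.$$
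Since $R_u=0$, $p\nmid u$ and $k$ is separating, we have $R_{u-1}\neq0$.
Hence $u=1$, $R_0\neq0$, and $e=p^l-1$ for some $l\geq1$.

By (\ref{gamma}), $\gamma$ is then a root of unity in $\mathcal O$ with
$v(\gamma-1)=e$. So $\gamma$ is a non-trivial power of $\zeta$. It
follows that $e$ is a power of $p$, and that $R_0\in\F_p$. This forces
$p=2$ and $R_0=1$. On the other hand,
$$\Tr_{\F_q/\F_p}(R_0)=|k|\,\Tr_{\F_q/\F_p}(\Delta_1)=0,$$
so $b$ is even. Thus $\gamma$ has order divisible by $p$ and $q$ is a
power of $4$, contrary to the hypothesis.
\end{proof}

\section{Proof of the main theorems}

In this section we deduce the three theorems of the introduction from
Theorem \ref{rigid}.

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{witt} and its proof, the Dirichlet character
$g\mapsto\chi(g(\lambda t))$ has parameters
$(\omega(-1)^k,k,\lambda^ua_{l,u})$. If $\lambda^k=1$, this is the
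transform (\ref{scale}) of $\chi$, so it has the same $L$-function.

Conversely, suppose that $L(\chi,s)=L(\chi',s)$. Normalize both
characters by (\ref{scale}). The resulting constants have order prime to
$p$, and both equal $1$ if $k=q-1$. By Theorem \ref{trace} the normalized
characters have the same $C$-function. By Theorem \ref{rigid} they are
equal. So $\chi'$ is the transform (\ref{scale}) of $\chi$ for some
$\lambda$. As $\chi$ and $\chi'$ both have the constant $\omega(-1)^k$, we
have $\lambda^k=1$.

There are $\gcd(k,q-1)$ such $\lambda$, and they act freely because
$a_{0,1}\neq0$. This gives the number of $L$-functions.
\end{proof}

For the other two theorems we must first recover the conductor.

\begin{lemma}\label{conductor}
Let $\chi\in\X$ be of type $k$ with $|k|\leq p-1$. Let $\chi'$ be any
character of $K$ with $L(\chi',s)=L(\chi,s)$. Then an element of
${\rm PGL}_2(\F_q)$ carries $\chi'$ to a member of $\X$, whose type $k'$
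satisfies $|k'|=|k|$.
\end{lemma}

\begin{proof}
The $L$-function of an unramified character of $K$ is not a polynomial.
So $\chi'$ is ramified, and its conductor has the same degree as that of
$\chi$. This degree is $d+1$ if $k=q-1$, and $d+2$ otherwise.

Let $p^m$ be the $p$-part of the order of $\chi'$ on the idele classes of
degree zero. Then $S_1(\chi')$ is a root of unity times an element of the
maximal unramified extension of $\Q_p(\zeta_{p^m})$. If $m<n$, the values
of $v$ on that field are multiples of $p$. But $v(S_1(\chi'))=|k|$ by
(\ref{first}), and $1\leq|k|\leq p-1$. So $m\geq n$.

As $K$ has class number one, its idele classes of degree zero are
represented by unit ideles. So there is a place $P$, with maximal ideal
$\mathfrak m_P$, such that $\chi'$ has order at least $p^n$ on
$1+\mathfrak m_P$. The $d$-th powers in this group lie in
$1+\mathfrak m_P^d$, so $\chi'$ is non-trivial on $1+\mathfrak m_P^d$.
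Hence $P$ occurs in the conductor with multiplicity at least $d+1$.

It follows that $\deg P=1$, and that the conductor is $(d+1)P$, or
$(d+2)P$, or $(d+1)P+Q$ with $Q\neq P$ of degree one. Move $P$ to $\infty$
and $Q$ to $0$. If the conductor is $(d+2)[\infty]$, then $k<q-1$, and
Lemma \ref{hodge} gives
$$|k|\geq\frac{b(p-1)d}{d+1}.$$
For $b=1$ the right side exceeds $p-2\geq|k|$, since $d\geq p$. For
$b\geq2$ it exceeds $p-1\geq|k|$, since $d\geq2$. So this case does not
occur, and $\chi'\in\X$. Finally $|k'|=|k|$ by (\ref{first}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $q=p$ and $L(\chi',s)=L(\chi,s)$. By Lemma \ref{conductor} we may
assume that $\chi'$ lies in $\X$ and has the same type $k$ as $\chi$.

Suppose that $k=p-1$. We claim that $c'=c$ after a translation of
$\chi'$. For $y\in\F_p$, we have $\chi_1(y)=c\zeta^{f(\hat y)}$ with
$f(\hat y)\equiv a_{0,1}y\pmod p$. As $n\geq2$,
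$$\Q(\zeta)=\bigoplus_{i=0}^{p-1}\Q(\zeta^p)\zeta^i.$$
Each summand contains exactly one of the $p$ numbers $\chi_1(y)/c$. So
these numbers are the components of $S_1(\chi)/c$, which is therefore
non-zero. The same holds for $\chi'$. Since $S_1(\chi)=S_1(\chi')$, the
root of unity $c'/c$ lies in $\Q(\zeta)$. It is thus of the form
$\pm\zeta^i$, and multiplication by it permutes the summands. So the
numbers $\chi'_1(y)/c$ are also the components of $S_1(\chi)/c$. In
particular $\chi'_1(y_0)=\chi_1(0)=c$ for some $y_0\in\F_p$. The
translation $x\mapsto x+y_0$ preserves the conductor $(d+1)[\infty]$, and
makes $c'=c$. The claim is proved.

Now, for any $k$, normalize $\chi$ and $\chi'$ by (\ref{scale}). If
$k=p-1$, this does not change the constants. So $C(\chi,s)=C(\chi',s)$ by
Theorem \ref{trace}. Every type is separating, and $p$ is not a power of
$4$. So $\chi=\chi'$ by Theorem \ref{rigid}.
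\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} we may assume that $b\geq2$, so that $k=1<q-1$.
Let $L(\chi',s)=L(\chi,s)$. By Lemma \ref{conductor} we may assume that
$\chi'\in\X$ has type $p^r$ for some $r$. The automorphisms of $K$ which
fix $x$ preserve $\X$, and multiply the type by the powers of $p$ modulo
$q-1$. So we may assume that $\chi'$ has type $1$. Normalize both
characters, and apply Theorems \ref{trace} and \ref{rigid}.
\end{proof}

We end with the example mentioned after Theorem \ref{main2}. Let $q=4$,
$n=2$ and $k=1$, so that $\zeta^2=-1$. The normalized characters with
$(c,f)=(\zeta,x)$ and $(c,f)=(1,3x)$ both have $S_1=-1-\zeta$. Their
$L$-functions have degree two, with reciprocal roots of complex absolute
value $2$. So both equal $1+S_1s+4(S_1/\overline{S_1})s^2$. An
automorphism of $K$ relating them would have to fix $0$ and $\infty$, and
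preserve the type and the normalization. Only the identity does so, and
the two characters are different.

\end{document}
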